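\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\sK}{\mathsf K}
\newcommand{\hD}{\widehat D}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The range of validity of Michaelis--Menten kinetics\\ for enzyme networks with diffusion}
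\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the quasi-steady-state approximation for general networks of enzyme reactions with diffusion, in every dimension, for large data, and without relating the time scales of diffusion and reaction. Let $\eps$ be the ratio of enzyme to substrate, $\delta_S$ the smallest diffusivity of a substrate, and $\delta_E$ the largest diffusivity of an enzyme or complex. We prove that the reduced cross-diffusion system is globally well posed and that, on bounded time intervals, it gives the substrates in the maximum norm up to an error of order
\[
\eta=\eps+\min\{1,\delta_E\}\,\frac{\eps}{\eps+\delta_S}.
\]
The constant involves the diffusivities only through their ratios among the forms of one enzyme, or of enzymes that react with each other. For the classical mechanism we prove the matching lower bound, so that $\eta\to0$ is necessary and sufficient for the Michaelis--Menten law. We also show that a nonlocal version of the rate law has error $O(\eps)$ in all regimes, including those in which the local law fails. The main tool is a resolvent estimate in $L^\infty$ for diffusion with fast switching, which is uniform in all scales and needs no spatial regularity of the switching rates.
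\end{abstract}

\noindent\textbf{\textit{Key words---}} Enzyme networks; Michaelis--Menten kinetics; Quasi-steady-state approximation; Cross-diffusion; Sharp error estimates

\tableofcontents

\section{Introduction}

\subsection{Problem setting}

Spatial models in biochemistry seldom resolve the individual steps of a catalytic mechanism such as
\begin{equation}\label{MM}
E+S\xrightleftharpoons[l_1]{k_1}C\xrightleftharpoons[l_2]{k_2}E+P.
\end{equation}
They use instead the Michaelis--Menten (MM) law, or its King--Altman analogue \cite{KA} for larger mechanisms. In a stirred vessel these laws are accurate when the enzyme is scarce. Diffusion introduces further time scales, which can be slower than substrate turnover or faster than binding. This paper determines for which of these scales the laws remain accurate, and what should replace them otherwise.

Let $\Omega\subset\R^N$, $N\ge1$, be a smooth, bounded, connected domain. We consider $n$ abundant species, all called \emph{substrates}, with concentrations $u=(u_i)$, and $m$ \emph{forms} of enzymes, free or bound, with concentrations $\eps z=(\eps z_j)$, where $0<\eps\le1$. The forms of the $k$-th enzyme make up a \emph{block} $E_k$, and the blocks partition $\{1,\dots,m\}$. As in \cite{FLWW,TT}, we pass from the time $\tau$ of the elementary reactions to $t=\eps\tau$, which divides all diffusivities by $\eps$. The equations are then
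\begin{equation}\label{full}
\left\{\begin{aligned}
\pa_tu^\eps-D_S\Delta u^\eps&=f(u^\eps,z^\eps):=f_0(u^\eps)+B(u^\eps)z^\eps,\\
\pa_tz^\eps-D\Delta z^\eps&=\eps^{-1}K(u^\eps)z^\eps+g(u^\eps,z^\eps),
\end{aligned}\right.
\end{equation}
with homogeneous Neumann conditions and initial data $(u_0,z_0)$. Here $K_{jl}(u)$ is the rate at which form $l$ turns into form $j$, and $B(u)z$ records the substrates bound and released in these steps. The term $f_0$ describes slow supply and removal of substrates. The term $g$ describes slow synthesis and degradation of enzymes, and binary reactions between them. We write
\[
D_S=\operatorname{diag}(d_i),\qquad D=\operatorname{diag}(D_j),\qquad d_S=\min_id_i,\qquad d_E=\max_jD_j .
\]
The unscaled diffusivities are $\delta_S=\eps d_S$ and $\delta_E=\eps d_E$. The numbers $d_i,D_j\in[0,\infty)$ may depend on $\eps$. They may vanish or be arbitrarily large.

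The initial data are non-negative, belong to $C^2(\overline\Omega)$ and have zero normal derivative. Put
\[
\UU=\{u\in[0,\infty)^n:\ u_i>0\text{ whenever }\min\nolimits_{\overline\Omega}u_{0,i}>0\}.
\]
The functions $f_0,B,K,g$ are smooth and satisfy the following for $u,z\ge0$.
\begin{itemize}
\item[(A1)] $K(u)$ is block diagonal, with non-negative off-diagonal entries and zero column sums. Each block has a spanning tree, directed towards a root, such that $K_{jl}>0$ on $\UU$ for every edge $l\to j$.
\item[(A2)] $f_i\ge0$ if $u_i=0$, and $g_j\ge0$ if $z_j=0$. Moreover $f_i\le L(1+|u|)(1+|z|)$, and $|g|\le L_R(1+|z|^2)$ for $|u|\le R$.
\item[(A3)] The blocks can be grouped into \emph{families} $F$ with $\sum_{j\in F}g_j\le L(1+|z|)$.
\end{itemize}
The only condition on diffusion is that, for some fixed $\Lambda\ge1$,
\begin{equation}\label{comp}
D_j\le\Lambda D_l\quad\text{whenever $j$ and $l$ belong to the same family}.
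\end{equation}
These assumptions are in force throughout. There is no restriction on the size of $\Lambda$, so every fixed choice of positive diffusivities is covered. If $g=0$, each enzyme is a family by itself. For \eqref{MM} with $k_1,k_2,l_1>0$ and $l_2\ge0$, the assumptions hold with the free enzyme as root. They also hold for ordered, random and ping-pong mechanisms, for inhibition and cooperative binding, and for pathways and cycles built from these, provided that the substrates needed to reach the root are initially positive.

We now define the reduced systems. Let $\sigma\ge0$ and $u\in C(\overline\Omega;\UU)$. On each block take a non-trivial, non-negative solution $\varphi$ of the linear Neumann problem in
\begin{equation}\label{screen}
\sigma D\Delta\varphi+K(u)\varphi=0,\qquad\text{and set}\qquad \pi_j^\sigma[u]=\frac{\varphi_j}{\sum_{l\in E_k}\varphi_l}\quad(j\in E_k).
\end{equation}
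When $\sigma D=0$ the problem is solved at each point separately. Lemma \ref{lem:stat} shows that $\pi^\sigma[u]$ is well defined. With $v_k$ denoting the total concentration of the $k$-th enzyme, the reduced system is
\begin{equation}\label{red}
\left\{\begin{aligned}
\pa_tu-D_S\Delta u&=f(u,Z),\qquad Z_j=\pi_j^\sigma[u]\,v_k\quad(j\in E_k),\\
\pa_tv_k-\Delta\sum_{j\in E_k}D_jZ_j&=\sum_{j\in E_k}g_j(u,Z),
\end{aligned}\right.
\end{equation}
with Neumann conditions, $u(0)=u_0$ and $v_k(0)=\sum_{j\in E_k}z_{0,j}$.

The choice $\sigma=0$ gives the \emph{local law}, which is the usual King--Altman kinetics. For \eqref{MM} it is the cross-diffusion system of \cite{FLWW,TT}. We call the choice $\sigma=\eps$ the \emph{screened law}. For example, if $l_2=0$ in \eqref{MM} and $E,C$ have the same diffusivity, then the bound fraction $\pi_C$ of the enzyme is determined from the substrate concentration $s$ by
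\[
\pi_C=\frac{k_1s}{k_1s+l_1+k_2}\quad\text{(local)},\qquad
-\delta_E\Delta\pi_C+(k_1s+l_1+k_2)\pi_C=k_1s\quad\text{(screened)}.
\]

\subsection{State of the art}

Without diffusion, the validity of the MM law is analysed in \cite{SS,ESW}, and general networks with non-interacting intermediates are treated in \cite{FeLWW}. With diffusion, Kalachev et al.\ \cite{KKKPZ} used matched asymptotics for \eqref{MM} in several regimes and found that the reduction depends on the regime. Frank et al.\ \cite{FLWW} derived the cross-diffusion system formally for slow diffusion, that is, for diffusivities of order $\eps$. They observed first-order convergence in $L^\infty$ numerically. They also left open whether the rescaled enzyme stays bounded uniformly in $\eps$ when $E$ and $C$ diffuse differently.

Our starting point is the work of Tang and Tran \cite{TT}, who gave the first convergence proof for \eqref{MM} with slow diffusion. For unequal diffusivities of $E$ and $C$ they obtain convergence of subsequences to weak or very weak solutions. Strong convergence of the enzyme requires these diffusivities to be close. Their rates concern the distance to the critical manifold, and not the distance to the reduced solution.

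Related limits lead to cross-diffusion in chemistry \cite{BPR} and in population dynamics \cite{IMN,DT}. The closest quantitative result that we know is due to Bouton \cite{Bou}. For the triangular Shigesada--Kawasaki--Teramoto system with fixed positive diffusivities, he proves rates in $L^2$-based norms for $N\le4$, and interior rates in higher norms for $N\le3$. That work uses a H\"older estimate of Bouton, Desvillettes and Dietert \cite{BDD} for time primitives of concentrations. We use a scale-invariant version of the same estimate (Lemma \ref{lem:cum}). For fixed parameters, quadratic systems with mass control have global classical solutions \cite{FMT}, but that result does not give bounds uniform in $\eps$.

To our knowledge, no earlier result treats general enzyme networks with diffusion, and no error estimate uniform in the diffusivities was known even for \eqref{MM}.

\subsection{Main results and key ideas}

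We write $\|\cdot\|$ for the norm of $L^\infty(\Omega)$ and fix $T>0$. The constants in the theorems depend on $T$, $\Omega$, $\Lambda$, the kinetics and the initial data. \emph{They do not depend on $\eps$, $\sigma$, $d_i$ or $D_j$.} Strong solutions are defined in Definition \ref{def:sol}.

\begin{theorem}[Global solutions and uniform bounds]\label{thm1}
For all $\eps\in(0,1]$ and $\sigma\ge0$, the systems \eqref{full} and \eqref{red} have unique global strong solutions. Each of the functions $w=u^\eps,z^\eps,u,v$ satisfies
\[
\sup_{0\le t\le T}\big(\|w(t)\|+\|\na w(t)\|+\|\Delta w(t)\|\big)\le C.
\]
\end{theorem}

For regular data and bounded time intervals, this answers the boundedness question of \cite{FLWW}. The next theorem is our main result. It involves the parameter
\begin{equation}\label{eta}
\eta:=\eps+\frac{\min\{1,\eps d_E\}}{1+d_S}=\eps+\min\{1,\delta_E\}\,\frac{\eps}{\eps+\delta_S}.
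\end{equation}

\begin{theorem}[Error of the two rate laws]\label{thm2}
Let $(u,v)$ solve \eqref{red}. For $0<t\le T$,
\[
\|u^\eps(t)-u(t)\|+t\,\|z^\eps(t)-Z(t)\|+\Big\|\int_0^t(z^\eps-Z)\,ds\Big\|\le
\begin{cases}
C\eta&\text{for the local law }(\sigma=0),\\
C\eps&\text{for the screened law }(\sigma=\eps).
\end{cases}
\]
\end{theorem}

The data need not be well prepared, and the factor $t$ accounts for the initial layer.

\begin{theorem}[Sharpness in every regime]\label{thm3}
Consider \eqref{MM} with $k_1,k_2,l_1>0$ and $l_2=0$. Let $S,P$ have diffusivity $d_S$ and let $E,C$ have diffusivity $d_E$. Take $z_0=(1,0)$, that is, uniform enzyme and no complex, and any non-constant initial concentration of $S$. Let $s^\eps$ and $s$ be the concentrations of $S$ given by \eqref{full} and by the local law. There are $c,C>0$ such that
\[
c\,\eta\le\sup_{0\le t\le T}\|s^\eps(t)-s(t)\|\le C\eta
\qquad\text{for all }\eps\in(0,1],\quad d_S,d_E\in[0,\infty).
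\]
\end{theorem}

Slow diffusion is therefore not needed for the MM law. In particular, the error is $O(\eps)$ whenever enzymes diffuse at most a bounded factor faster than substrates. The main regimes are collected in Table \ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Regime}&\textbf{Local law}&\textbf{Screened law}\\ \hline
$\delta_E\lesssim\eps+\delta_S$, or $\delta_S\gtrsim1$&$\eps$&$\eps$\\ \hline
$\eps\lesssim\delta_S\lesssim\delta_E\lesssim1$&$\eps\,\delta_E/\delta_S$&$\eps$\\ \hline
$\delta_S\lesssim\eps\lesssim\delta_E\lesssim1$&$\delta_E$&$\eps$\\ \hline
$\eps\lesssim\delta_S\lesssim1\lesssim\delta_E$&$\eps/\delta_S$&$\eps$\\ \hline
$\delta_S\lesssim\eps$ and $\delta_E\gtrsim1$&$1$ (no convergence)&$\eps$\\ \hline
\end{tabular}
\caption{Error bounds. The setting of \cite{FLWW,TT} belongs to the first row.}\label{tab}
\end{table}

\begin{remark}
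Theorem \ref{thm2} gives $\|K(u^\eps)z^\eps(t)\|\le C\min\{1,\eta/t\}$. For slow diffusion this yields the $O(\eps^{1/2})$ estimate of \cite{TT} for the critical manifold in $L^2(\Omega\times(0,T))$, with no closeness condition. On the other hand, \cite{TT} admits unbounded initial enzyme concentrations, which we do not consider. We also make no claim uniform in $T$, and \eqref{comp} excludes an enzyme that has both mobile and immobile forms.
\end{remark}

Parabolic smoothing cannot be used in the proofs, since it degenerates with the diffusivities. We work instead with H\"older continuity \emph{in time}, with values in $L^\infty(\Omega)$. The central fact is that $D\Delta+\eps^{-1}K(x)$ is sectorial in $L^\infty$, uniformly in $\eps$ and in the size of $D$, however rough $K$ is (Proposition \ref{prop:res}). It leads to a maximal regularity estimate in which a source $\eps^{-1}h$ costs only the norm of $h$, provided that the components of $h$ add up to zero. Applying $\Delta$ to \eqref{full}, or subtracting an approximate solution, produces singular terms of exactly this kind.

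For the error estimate we show that the reduced solution has bounded variation in time, uniformly in the diffusivities. The screened profile then solves the fast equation up to a residual which is integrable in time and has zero sum. This gives the term $\eps$. The other term in $\eta$ is the distance between the two rate laws.

\medskip\noindent\textbf{Notation.} We write $X\lesssim Y$ for $X\le CY$, with $C$ independent of $\eps$, $\sigma$ and the diffusivities. Vectors carry the $\ell^1$ norm and $\one=(1,\dots,1)$. A function $h$ with components in one block is \emph{balanced} if $\one\cdot h=0$ at every point. A bar denotes the mean over $\Omega$, and $I\phi(t)=\int_0^t\phi\,ds$.

\medskip\noindent\textbf{Organisation of the paper.} Section \ref{sec:est} contains the linear theory and the a priori bounds. Theorems \ref{thm1}--\ref{thm3} are proved in Section \ref{sec:proofs}.

\section{Uniform estimates}\label{sec:est}

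\subsection{Preliminaries}

The domain of the Neumann Laplacian in $L^\infty(\Omega)$ is
\[
\DD=\Big\{\phi\in\bigcap_{q<\infty}W^{2,q}(\Omega):\ \Delta\phi\in L^\infty(\Omega),\ \pa_\nu\phi=0\Big\},
\]
with the graph norm. It is an algebra and is stable under composition with smooth functions.

\begin{definition}\label{def:sol}
A \emph{global strong solution} of \eqref{full} or \eqref{red} is a non-negative function which, for every $T$, is bounded from $[0,T]$ to $\DD$ and Lipschitz from $[0,T]$ to $C(\overline\Omega)$, whose substrate part has values in $\UU$, and which takes the initial data and satisfies the equations almost everywhere.
\end{definition}

Let $\dist$ be the geodesic distance in $\overline\Omega$ and $V(r)=\min\{r,\operatorname{diam}\Omega\}^N$. Geodesic balls of radius $r$ have volume comparable to $V(r)$. For all $t>0$, the Neumann heat kernel satisfies \cite{GS}
\begin{equation}\label{gauss}
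\frac{e^{-C\dist(x,y)^2/t}}{C\,V(\sqrt t)}\le H_t(x,y)\le\frac{C\,e^{-\dist(x,y)^2/(Ct)}}{V(\sqrt t)},
\end{equation}
and the heat semigroup satisfies \cite[Lemma 1.3]{Win}
\begin{equation}\label{decay}
\|\na e^{t\Delta}\phi\|\le Ct^{-1/2}\|\phi\|,\qquad\|e^{t\Delta}(\phi-\bar\phi)\|\le Ce^{-ct}\|\phi\|.
\end{equation}
Inserting \eqref{decay} in $\phi=e^{t\Delta}\phi-\int_0^te^{s\Delta}\Delta\phi\,ds$, and optimising in $t$ or letting $t\to\infty$, gives
\begin{align}
\|\na\phi\|^2&\lesssim\|\phi\|\,\|\Delta\phi\|,\label{landau}\\
\|\phi-\bar\phi\|+\|\na\phi\|&\lesssim\|\Delta\phi\|\label{poinc}
\end{align}
for $\phi\in\DD$. The constants in the volume estimate, in \eqref{gauss} and in \eqref{landau} \emph{do not change when $\Omega$ is dilated}. We dilate only in arguments that use these three facts alone.

For $0<\alpha\le1/2$ and $\phi:(0,\tau]\to L^\infty(\Omega)$ define
\[
\|\phi\|_{\alpha,\tau}=\sup_{0<t\le\tau}\|\phi(t)\|+\sup_{0<s<t\le\tau}\Big(\frac t{t-s}\Big)^\alpha\|\phi(t)-\phi(s)\|,
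\qquad
\tn{\phi}=\int_0^T\|\phi\|\,dt+\|t\phi\|_{\alpha,T}.
\]
We omit $\tau$ when it is clear. The time scales of the substrates are encoded in the weight
\[
\kappa(t)=1+\sum_{i=1}^n\frac{d_i}{(1+d_it)^2}.
\]
On $(0,T]$ it satisfies
\begin{equation}\label{kappa}
\int_0^T\kappa+t\kappa(t)\lesssim1,\qquad t|\kappa'|+t^2|\kappa''|\lesssim\kappa,\qquad\int_s^t\kappa\lesssim\frac{t-s}t .
\end{equation}
The following rules will be used repeatedly.

\begin{lemma}\label{lem:norms}
Let $\tau\le T$.
\begin{itemize}
\item[(a)] $\|\phi\psi\|_\alpha\lesssim\|\phi\|_\alpha\|\psi\|_\alpha$ and $\tn{\phi\psi}\lesssim\|\phi\|_{\alpha,T}\tn{\psi}$. Inequality \eqref{landau} holds for $\|\cdot\|_\alpha$, and \eqref{poinc} holds for both norms.
\item[(b)] If $\Phi$ is smooth and $\|w\|_\alpha+\|w'\|_\alpha\lesssim1$, then $\|\Phi(w)\|_\alpha\lesssim1$ and $\|\Delta\Phi(w)\|_\alpha\lesssim\|\Delta w\|_\alpha$. Also $\Phi(w)-\Phi(w')=\Psi\,(w-w')$ with $\|\Psi\|_\alpha\lesssim1$.
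\item[(c)] $\|\phi\|_\alpha\lesssim\sup_t(\|\phi\|+t\|\pa_t\phi\|)$. In particular $\|I\phi\|_\alpha\lesssim\tn{\phi}$.
\item[(d)] If $\|\phi(t)\|\le\kappa(t)\Theta(t)$, then $\|I\phi\|_{\alpha,\tau}\lesssim\big(\int_0^\tau\kappa\Theta^2\big)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply the product rule for differences, \eqref{landau} and \eqref{poinc} to time increments. Part (b) follows from the mean value formula, from $\Delta\Phi(w)=\Phi'(w)\Delta w+\Phi''(w)(\na w,\na w)$ and from (a). In (c), use the bound on $\phi$ if $s<t/2$ and the bound on $\pa_t\phi$ otherwise. Part (d) follows from the Cauchy--Schwarz inequality, \eqref{kappa} and $\alpha\le1/2$.
\end{proof}

\subsection{The fast operator}

In this subsection and the next we work on one block. We write $D=d\hD$, where $d$ is the largest diffusivity in the block, and we take $\hD=\mathrm{Id}$ if $d=0$. Thus $\Lambda^{-1}\le\hD_j\le1$.

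A measurable matrix field $Q(x)$ is \emph{admissible}, with constant $M\ge1$, if it has non-negative off-diagonal entries and zero column sums, $|Q_{jl}|\le M$, and $Q_{jl}\ge1/M$ on the edges $l\to j$ of a fixed spanning tree directed towards a root. We denote the root by $*$. If $K$ is admissible with constant $M$, then $K\hD^{-1}$ is admissible with constant $\Lambda M$.

\begin{lemma}\label{lem:stat}
Let $Q$ be admissible and $\ell\ge0$. On bounded balanced functions, $\ell\Delta+Q$ has an inverse $\cS$ with $\|\cS\|\le C$. There is a unique $\mu$ with
\[
\ell\Delta\mu+Q\mu=0,\qquad\one\cdot\mu=1,
\]
and it satisfies $\mu\ge0$ and $\mu_*\ge1/C$. The constant depends only on $M$ and $m$.
\end{lemma}

\begin{proof}
We use Doeblin's argument. Let $P=\mathrm{Id}+Q/(2M)$ and $R=(1-\ell\Delta/(2M))^{-1}$. The equation $(\ell\Delta+Q)y=h$ is equivalent to $y=RPy-Rh/(2M)$. The operator $R$ averages all components against the same probability kernel. Hence $(RP)^my(x)$ is an average of vectors $\Pi\,y(x_m)$, where $\Pi=P(x_1)\cdots P(x_m)$.

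Each $P(x)$ is column stochastic, and its diagonal and tree entries are at least $1/(2M^2)$. So all entries in row $*$ of $\Pi$ are at least $c_0=(2M^2)^{-m}$. If $\one\cdot y=0$, then
\[
|\Pi y|=|(\Pi-c_0e_*\one^\top)y|\le(1-c_0)|y|.
\]
Thus $\|RP\|\le1$, and $\|(RP)^m\|\le1-c_0$ on balanced functions. A Neumann series gives $\cS$ and its bound.

The unique solution of the second problem is $\mu=e_*-\cS Qe_*$. Since $\mu-e_*$ is balanced, $\mu=\lim_{k\to\infty}(RP)^ke_*\ge0$. Finally $\mu=(RP)^m\mu$ gives $\mu_*\ge c_0$.
\end{proof}

Let $\mu=\mu^\sigma[u]$ correspond to $Q=K(u)\hD^{-1}$ and $\ell=\sigma d$. If $\ell>0$ and $\varphi$ solves \eqref{screen}, then $\one\cdot\hD\varphi$ is harmonic, hence constant, and $\hD\varphi$ is a multiple of $\mu$. If $\ell=0$ the same holds pointwise. Therefore
\begin{equation}\label{pimu}
\pi^\sigma[u]=a\,\hD^{-1}\mu,\qquad a=a^\sigma[u]:=\frac1{\one\cdot\hD^{-1}\mu}\in[\Lambda^{-1},1].
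\end{equation}
The equation for the total enzyme of the block becomes
\begin{equation}\label{veq}
\pa_tv=d\Delta p+\gamma,\qquad p:=av,\quad\gamma:=\one\cdot g(u,Z),\quad Z=\hD^{-1}\mu\,p .
\end{equation}

\begin{lemma}\label{lem:mu}
Let $u,u'$ take values in a fixed compact convex subset of $\UU$. Uniformly in $\sigma$, we have $\|\mu[u]-\mu[u']\|\lesssim\|u-u'\|$. If $u,u'$ depend on time and $\|u\|_\alpha+\|u'\|_\alpha\lesssim1$, then $h\mapsto\cS[u]h$ is bounded for $\|\cdot\|_\alpha$ and $\tn{\cdot}$, and
\[
\|\mu[u]\|_\alpha\lesssim1,\qquad\|\mu[u]-\mu[u']\|_\alpha\lesssim\|u-u'\|_\alpha,\qquad\|\Delta\mu[u]\|_\alpha\lesssim\|\Delta u\|_\alpha .
\]
The same estimates hold for $a$ and $\pi$. If $u$ is differentiable in time, then $\pa_t\mu=-\cS(\pa_tQ)\mu$.
\end{lemma}

\begin{proof}
By (A1) the fields $Q(u)$ are uniformly admissible. All claims on $\mu$ and $\cS$, except the one on $\Delta\mu$, follow from
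\[
\mu[u]-\mu[u']=-\cS[u]\big(Q(u)-Q(u')\big)\mu[u'],\qquad
\cS[u]-\cS[u']=-\cS[u]\big(Q(u)-Q(u')\big)\cS[u'].
\]
If $\ell=0$, then $\mu$ is a smooth function of $u$ and Lemma \ref{lem:norms}(b) applies. If $\ell>0$, then $\Delta\mu=-Q\mu/\ell$ is balanced, lies in $\DD$ and has finite norm. Applying $\Delta$ to the equation for $\mu$ gives $\Delta\mu=-\cS\big((\Delta Q)\mu+2\na Q\cdot\na\mu\big)$. Hence
\[
\|\Delta\mu\|_\alpha\lesssim\|\Delta u\|_\alpha+\|\Delta u\|_\alpha^{1/2}\|\Delta\mu\|_\alpha^{1/2},
\]
and Young's inequality gives the claim. By \eqref{pimu}, $a$ and $\pi$ are smooth functions of $\mu$.
\end{proof}

Part (a) of the next result belongs to the known theory of multiplicative perturbations; see \cite{DO}. We include a proof in order to track the constants. Part (b) is the key estimate of the paper.

\begin{proposition}\label{prop:res}
Let $d\ge0$ and $\eps>0$, and let $A$ be one of the operators
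\begin{itemize}
\item[(a)] $A\zeta=d\Delta(a\zeta)$, with $a$ measurable and $\Lambda^{-1}\le a\le1$;
\item[(b)] $A\zeta=d\hD\Delta\zeta+\eps^{-1}K\zeta$, with $K$ admissible.
\end{itemize}
Then $\|\lambda(\lambda-A)^{-1}\|\le C$ on $L^\infty(\Omega)$ for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, where $C$ depends only on $\Omega,\Lambda,M,m$. Consequently $A$ generates an analytic semigroup with
\begin{equation}\label{analytic}
\|e^{tA}\|+t\|Ae^{tA}\|+t^2\|A^2e^{tA}\|\le C\qquad(t>0).
\end{equation}
\end{proposition}

\begin{proof}
The passage from the resolvent bound to \eqref{analytic} is standard and does not require a dense domain \cite[Section 2.1]{Lun}. If $d=0$, part (a) is trivial. Part (b) is then a statement about the individual matrices $K(x)$, which follows from the case $d>0$ with constant coefficients and data. So let $d>0$. Since $(1-\Delta)^{-1}$ is compact on $L^\infty$, the Fredholm alternative reduces the claim to an a priori estimate.

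\medskip
(a) Put $p=a\zeta$. After dividing by $|\lambda|$ and dilating $\Omega$, we have to show that
\[
\lambda p/a-\Delta p=F,\quad|\lambda|=1\qquad\Longrightarrow\qquad\|p\|\lesssim\|F\|.
\]
We may assume $\|F\|\le\|p\|=|p(x_0)|$. Then $\|\na p\|\lesssim\|p\|$ by \eqref{landau}, so $|p|\ge\|p\|/2$ on a ball of fixed radius around $x_0$. Test the equation with $\psi$ times the complex conjugate of $p$, where $\psi=e^{-\dist(\cdot,x_0)}$. We have $|\na\psi|\le\psi$, and $|\lambda X+Y|\ge(X+Y)/\sqrt2$ for $X,Y\ge0$. Therefore
\[
\Big(\frac1{\sqrt2}-\frac12\Big)\int(|p|^2+|\na p|^2)\psi\le\int|F||p|\psi .
\]
It follows that $V(1)\|p\|^2\lesssim\int|p|^2\psi\lesssim\|F\|^2\int\psi\lesssim V(1)\|F\|^2$.

\medskip
(b) Multiply the resolvent equation by $\eps$, rename $\eps\lambda$ as $\lambda$, and dilate so that $\eps d=1$. With $\rho=\hD\zeta$ and $Q=K\hD^{-1}$, we have to show that
\begin{equation}\label{reseq}
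\lambda\hD^{-1}\rho-\Delta\rho-Q\rho=F\qquad\Longrightarrow\qquad|\lambda|\|\rho\|\lesssim\|F\|.
\end{equation}
Let $M$ now be the admissibility constant of $Q$.

\emph{Large $|\lambda|$.} Part (a), applied to each component, gives $|\lambda|\|\rho\|\lesssim\|F\|+\|\rho\|$. This proves \eqref{reseq} for $|\lambda|\ge\lambda_1$, with $\lambda_1$ a large constant.

\emph{Small $|\lambda|$.} We may assume $|\lambda|\le1$ and $\|F\|\le|\lambda|\|\rho\|$. Let $\mu$ be given by Lemma \ref{lem:stat} with $\ell=1$. Since $\Delta\mu=-Q\mu$, \eqref{landau} gives $\|\na\mu\|\lesssim1$. Set $p=\one\cdot\rho$ and $y=\rho-\mu p$. Adding the components of the equation gives $\|\Delta p\|\lesssim|\lambda|\|\rho\|$, and hence $\|\na p\|\lesssim|\lambda|^{1/2}\|\rho\|$. The function $y$ is balanced and
\[
(\Delta+Q)y=\lambda\hD^{-1}\rho-F-\mu\Delta p-2\na\mu\cdot\na p.
\]
Lemma \ref{lem:stat} yields $\|y\|\lesssim|\lambda|^{1/2}\|\rho\|$. With $a$ as in \eqref{pimu}, the summed equation reads
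\[
\lambda p/a-\Delta p=\one\cdot F-\lambda\,\one\cdot\hD^{-1}y .
\]
By (a), $\|p\|\lesssim\|F\|/|\lambda|+\|y\|$. Altogether $\|\rho\|\lesssim\|F\|/|\lambda|+|\lambda|^{1/2}\|\rho\|$. This proves \eqref{reseq} for $|\lambda|\le\lambda_0$, with $\lambda_0$ a small constant.

\emph{The range $\lambda_0\le|\lambda|\le\lambda_1$.} We have
\[
\rho_j(x)=\int G_j(x,y)\big((Q+M)\rho+F\big)_j(y)\,dy,\qquad G_j=\int_0^\infty e^{-(M+\lambda/\hD_j)t}H_t\,dt .
\]
By \eqref{gauss} there are constants $c_1,t_0>0$ with $H_t\ge c_1H_{t_0}$ for $1\le t\le2$. Split $H_t$ into $c_1H_{t_0}1_{[1,2]}(t)$ and a non-negative remainder. With $G=\int_0^\infty e^{-Mt}H_t\,dt$, this gives
\[
|G_j|\le G-c_1H_{t_0}\bigg(\int_1^2e^{-Mt}dt-\Big|\int_1^2e^{-(M+\lambda/\hD_j)t}dt\Big|\bigg)\le G-c_2H_{t_0}.
\]
Here $c_2>0$, because the bracket is continuous and positive on the compact set of relevant values of $\lambda/\hD_j$. The kernel on the right does not depend on $j$ and has mass $1/M-c_2$. The matrix $Q+M$ is non-negative with column sums $M$. Summing over $j$, we obtain
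\[
\|\rho\|\le(1/M-c_2)\big(M\|\rho\|+\|F\|\big).
\]
Hence $\|\rho\|\lesssim\|F\|$, which proves \eqref{reseq} in the remaining range.
\end{proof}

\subsection{Maximal regularity in time}

Consider the problems
\begin{align}
\pa_t\zeta&=D\Delta(\zeta+r)+\eps^{-1}\big(K(t)\zeta+h\big)+b,\qquad h\text{ balanced},\label{L1}\\
\pa_t\zeta&=d\Delta\big(a(t)\zeta+r\big)+b,\label{L2}
\end{align}
with initial value $\zeta_0\in L^\infty(\Omega)$. A solution is a bounded continuous map $(0,\tau]\to L^\infty(\Omega)$ that satisfies the equation integrated from $0$ to $t$. The Neumann Laplacian is applied after this integration, and is omitted if $d=0$. In \eqref{L2} we set $h=0$.

\begin{lemma}\label{lem:mr}
Let $\tau\le T$. Let $K(t)$ be admissible with constant $M$, and let $\Lambda^{-1}\le a(t)\le1$. Assume that
\begin{equation}\label{coef}
\|K(t)-K(s)\|+\|a(t)-a(s)\|\le M\Big(\int_s^t\kappa\Big)^{2\alpha}\qquad(0\le s<t\le\tau).
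\end{equation}
Then every solution of \eqref{L1} or \eqref{L2} with $\|\zeta\|_{\alpha,\tau}<\infty$ satisfies
\begin{equation}\label{mr}
\|\zeta\|_{\alpha,\tau}\lesssim\|\zeta_0\|+\|r\|_{\alpha,\tau}+\|h\|_{\alpha,\tau}+\|Ib\|_{\alpha,\tau}.
\end{equation}
If the coefficients do not depend on time, the finiteness assumption is unnecessary and $\tau$ is arbitrary.
\end{lemma}

\begin{proof}
By \eqref{kappa} and \eqref{coef}, $\|K\|_\alpha+\|a\|_\alpha\lesssim1$. The function $\zeta-Ib$ solves the same problem with $b=0$ and with $(r,h)$ replaced by $(r+Ib,\,h+K\,Ib)$, respectively $r$ replaced by $r+a\,Ib$. So we assume $b=0$.

\emph{Step 1: frozen coefficients.} Let $A$ be as in Proposition \ref{prop:res}. We recall the classical estimate (compare \cite[Section 4.3]{Lun})
\begin{equation}\label{frozen}
\pa_t\zeta=A(\zeta+\rho)\qquad\Longrightarrow\qquad\|\zeta\|_\alpha\lesssim\|\zeta_0\|+\|\rho\|_\alpha .
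\end{equation}
Solutions are unique, since the primitive $Y$ of a difference solves $Y'=AY$, $Y(0)=0$. The solution is $e^{tA}\zeta_0+J(t)$, where
\[
J(t)=\int_0^tAe^{(t-s)A}\big(\rho(s)-\rho(t)\big)ds+(e^{tA}-1)\rho(t).
\]
By \eqref{analytic} and Lemma \ref{lem:norms}(c), $\|e^{tA}\zeta_0\|_\alpha\lesssim\|\zeta_0\|$ and $\|J(t)\|\lesssim\|\rho\|_\alpha$. For $t<t'\le2t$,
\begin{align*}
J(t')-J(t)={}&\int_0^t\big(Ae^{(t'-s)A}-Ae^{(t-s)A}\big)\big(\rho(s)-\rho(t)\big)ds+\int_t^{t'}Ae^{(t'-s)A}\big(\rho(s)-\rho(t')\big)ds\\
&+(e^{t'A}-e^{tA})\rho(t)+(e^{(t'-t)A}-1)\big(\rho(t')-\rho(t)\big).
\end{align*}
The operator in the first integral has norm at most $C(t'-t)/\big((t-s)(t'-s)\big)$. So each term is at most $C\big((t'-t)/t\big)^\alpha\|\rho\|_\alpha$, which proves \eqref{frozen}.

\emph{Step 2: variable coefficients.} Choose $0=t_0<t_1<\dots<t_J=\tau$ with $\int_{t_l}^{t_{l+1}}\kappa\le\vartheta$ and $J\lesssim1/\vartheta$, where $\vartheta\in(0,1)$ will be fixed below. Let $K_l$, $a_l$ and $A_l$ be the coefficients and the operator at time $t_l$. Let $\cS_l$ be the inverse of $\eps d\Delta+K_l\hD^{-1}$ from Lemma \ref{lem:stat}. For balanced $y$ we have $A_l\hD^{-1}\cS_ly=\eps^{-1}y$. Hence \eqref{L1} and \eqref{L2} take the form $\pa_t\zeta=A_l(\zeta+\rho)$, with
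\[
\rho=r+\hD^{-1}\cS_l\big((K-K_l)\zeta+h-K_lr\big)\qquad\text{and}\qquad\rho=\frac{(a-a_l)\zeta+r}{a_l},
\]
respectively. For constant coefficients, \eqref{frozen} now finishes the proof. In general we write, on $(0,t_{l+1}]$,
\[
(K(t)-K_l)\zeta(t)=\big(K(t\wedge t_l)-K_l\big)\zeta(t\wedge t_l)+\big(K(t\vee t_l)-K_l\big)\zeta(t),
\]
and likewise for $a$. The first term is absent if $l=0$, and otherwise has norm at most $C\|\zeta\|_{\alpha,t_l}$. By \eqref{coef} and \eqref{kappa}, the second has norm at most $C\vartheta^\alpha\|\zeta\|_{\alpha,t_{l+1}}$. Apply \eqref{frozen} on $(0,t_{l+1}]$ and fix $\vartheta$ so small that this last term is absorbed. Then $\|\zeta\|_{\alpha,t_{l+1}}$ is bounded by a constant times the sum of $\|\zeta\|_{\alpha,t_l}$ and the right-hand side of \eqref{mr}. Induction on $l$ gives \eqref{mr}.
\end{proof}

\subsection{Bounds uniform in all parameters}

The next lemma follows the idea of \cite{BDD}, which is to trap an increasing function between two heat flows. We need it with constants independent of $d$.

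\begin{lemma}\label{lem:cum}
There is $\beta=\beta(\Omega,\Lambda)\in(0,1/2]$ with the following property. Let $d\ge0$, $\tau\le T$, and let $w\in C([0,\tau];\DD)\cap C^1([0,\tau];C(\overline\Omega))$ satisfy
\[
w(0)=0,\qquad\pa_tw\ge0,\qquad\Lambda^{-1}d\Delta w-C_0\le\pa_tw\le d\Delta w+C_0 .
\]
Then $\|w(t)-w(s)\|\le C|t-s|^\beta$, where $C$ depends only on $\Omega,\Lambda,C_0,T$.
\end{lemma}

\begin{proof}
The case $d=0$ is clear. Otherwise dilate so that $d=1$. By comparison, $0\le w\le C_0t$ and
\begin{equation}\label{trap}
e^{(t-s)\Delta/\Lambda}w(s)-C_0(t-s)\le w(t)\le e^{(t-s)\Delta}w(s)+C_0(t-s).
\end{equation}
This remains true for $s<0$ if we set $w(s)=0$ there. Let $\omega(r)$ be the supremum of $|w(x,t)-w(x',t)|$ over $t\le\tau$ and $\dist(x,x')\le r$. Subdividing geodesics gives $\omega(r')\le(1+r'/r)\,\omega(r)$.

Let $\dist(x,x')\le r$ and $s=t-r^2$. By \eqref{gauss}, the probability densities $H_{r^2}(x,\cdot)$ and $H_{r^2/\Lambda}(x',\cdot)$ have a common part of fixed mass $c_1\in(0,1)$, and their first moments about $x$ are at most $Cr$. Let $\nu,\nu'$ be the measures left after removing the common part. For every $R\ge1$, \eqref{trap} gives
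\begin{align*}
w(x,t)-w(x',t)&\le\frac1{1-c_1}\iint\big(w(y,s)-w(y',s)\big)\,d\nu(y)\,d\nu'(y')+2C_0r^2\\
&\le\Big(1-c_1+\frac CR\Big)\omega(Rr)+2C_0r^2 .
\end{align*}
Fix $R>1$ with $C/R\le c_1/2$, and then $\beta\le1/2$ with $(1-c_1/2)R^{2\beta}<1$. We have $\omega(r)\le(1-c_1/2)\omega(Rr)+2C_0r^2$ and $\omega\le C_0T$. Induction over the scales $R^{-k}$ gives $\omega(r)\le Cr^{2\beta}$. Finally, \eqref{trap} and the first moment bound yield
\[
0\le w(t)-w(s)\le C\omega(\sqrt{t-s})+C_0(t-s).\qedhere
\]
\end{proof}

From now on $\alpha=\beta/2$. In order to construct solutions of \eqref{red} as well, we study \eqref{full} with $K(u)$ replaced by a matrix $\sK[u]$ whose blocks are
\begin{equation}\label{relax}
\text{either}\quad\sK[u]=K(u)\qquad\text{or}\qquad\sK[u]=\pi^\sigma[u]\,\one^\top-\mathrm{Id}.
\end{equation}
In the second case $\sigma\ge0$ is unrelated to $\eps$. While $u$ stays in a compact subset of $\UU$, both fields are uniformly admissible. For the second one, use the tree with edges $l\to*$ and the bound $\mu_*\ge1/C$.

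\begin{proposition}\label{prop:bounds}
For either choice in \eqref{relax}, system \eqref{full} has a unique global strong solution $(u,z)$. On $[0,T]$, $u$ stays in a compact box in $\UU$ that is independent of $\eps$, $\sigma$ and the diffusivities, and
\begin{equation}\label{bounds}
\|u(t)-u(s)\|\lesssim\Big(\int_s^t\kappa\Big)^{2\alpha},\qquad\|(u,z)\|_{\alpha,T}+\|(\Delta u,\Delta z)\|_{\alpha,T}\lesssim1 .
\end{equation}
\end{proposition}

\begin{proof}
The heat semigroup is strongly continuous on $\DD_c=\{\phi\in\DD:\Delta\phi\in C(\overline\Omega)\}$. The nonlinearities are locally Lipschitz in this space while $u$ has values in $\UU$. For $\mu^\sigma[u]$ with $\ell>0$, this follows from Lemma \ref{lem:mu} and $\Delta\mu=-Q\mu/\ell$. If a large multiple of $(u,z)$ is added to both sides of the system, the Picard iteration preserves non-negativity, by (A1) and (A2).

We thus obtain a non-negative local solution, which is continuous with values in $\DD_c$ and continuously differentiable with values in $C(\overline\Omega)$. It continues as long as it is bounded in $\DD_c$ and $u$ stays in a compact subset of $\UU$. Uniqueness follows from Gronwall's inequality in $L^\infty$. It remains to prove the stated bounds on any interval of existence contained in $[0,T]$. Put $q=1+|z|$.

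\medskip
\emph{Step 1: the time integral of the enzymes.} Let $F$ be a family and $d_F=\max_{j\in F}D_j$. Following \cite{FMT}, we add a species that collects the lost mass:
\[
\pa_ty-d_F\Delta y=Lq-\sum_{j\in F}g_j\ge0,\qquad y(0)=0 .
\]
Then $y\ge0$. Set $w_F=I\big(y+\sum_{j\in F}(D_j/d_F)z_j\big)$, with $D_j/d_F:=1$ if $d_F=0$. The fast terms cancel in the sum over $F$, so
\[
y+\sum_{j\in F}z_j=d_F\Delta w_F+\sum_{j\in F}z_{0,j}+L\,Iq .
\]
By \eqref{comp}, $\pa_tw_F$ lies between $\Lambda^{-1}$ and $1$ times the left-hand side. Also $0\le Iq\le T+\Lambda\sum_Fw_F$. Comparison and Gronwall's inequality show that all $w_F$, and hence $Iq$, are bounded. Lemma \ref{lem:cum} now gives
\begin{equation}\label{cum}
\Big\|\int_s^tq\Big\|\lesssim(t-s)^\beta .
\end{equation}

\emph{Step 2: the substrates.} Integration by parts in time, \eqref{analytic} and \eqref{cum} give
\begin{equation}\label{kato}
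\Big\|\int_s^te^{(t-t')d_i\Delta}q(t')\,dt'\Big\|\le\Big\|\int_s^tq\Big\|+\int_s^t\frac C{t-t'}\Big\|\int_{t'}^tq\Big\|\,dt'\lesssim(t-s)^\beta .
\end{equation}
By (A2) and Duhamel's formula,
\[
\|u_i(t)\|\le\|u_i(s)\|+C(t-s)^\beta\Big(1+\sup_{[s,t]}\|u\|\Big).
\]
Iterating on intervals of a fixed small length shows that $\|u\|\lesssim1$.

Since $f$ is affine in $z$, and $f_i\ge0$ for $u_i=0$, we now have $|f|\lesssim q$ and $f_i\ge-Cu_iq$. If $\min u_{0,i}>0$, then $(\pa_t-d_i\Delta)(-\log u_i)\le Cq$, and \eqref{kato} gives $u_i\gtrsim1$. So $u$ stays in a fixed compact box in $\UU$.

Write $u_i=e^{td_i\Delta}u_{0,i}+J_i$. By \eqref{decay}, the time derivative $d_ie^{td_i\Delta}\Delta u_{0,i}$ of the first term is bounded by $C\kappa(t)$. Extend $J_i$ and $If_i$ by zero to $[-T,0]$ and translate time by $T$. By \eqref{cum}, the translate of $If_i$ is bounded in $\|\cdot\|_\beta$. Lemma \ref{lem:mr} for the heat equation, with exponent $\beta$, then gives $\|J_i(t)-J_i(s)\|\lesssim(t-s)^\beta$. As $\kappa\ge1$, this proves the first estimate in \eqref{bounds}. In particular $\|u\|_\alpha\lesssim1$, and $\sK[u]$ satisfies the hypotheses of Lemma \ref{lem:mr}.

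\medskip
\emph{Step 3: the enzymes.} Let $\Theta(t)=1+\sup_{s\le t}\|z(s)\|$. By (A2), $|g|\lesssim\Theta q$. For $t_0<t_1$, split the integral $Ig$ at $t_0$ and use \eqref{cum}. Together with Lemma \ref{lem:mr} for $b=g$, this gives
\[
\Theta(t_1)\le1+\|z\|_{\alpha,t_1}\lesssim1+\|Ig\|_{\alpha,t_1}\lesssim\Theta(t_0)+(t_1-t_0)^\alpha\,\Theta(t_1).
\]
Another iteration on short intervals gives $\Theta\lesssim1$, and then $\|z\|_\alpha\lesssim1$.

\medskip
\emph{Step 4: the Laplacians.} Let $\Theta_1(t)=\|\Delta u\|_{\alpha,t}$ and $\Theta_2(t)=\|\Delta z\|_{\alpha,t}$. These are finite, because for fixed parameters $\Delta u$ and $\Delta z$ solve heat equations with bounded sources. On each block, $\Delta z$ solves \eqref{L1} with
\[
r=0,\qquad h=(\Delta\sK)z+2\na\sK\cdot\na z,\qquad b=\Delta g(u,z).
\]
This $h$ is balanced, since the column sums of $\sK$ vanish identically. Lemmas \ref{lem:norms} and \ref{lem:mu} give
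\[
\|h\|_{\alpha,t}\lesssim\Theta_1+(\Theta_1\Theta_2)^{1/2},\qquad\|\Delta f(u,z)(t)\|+\|\Delta g(u,z)(t)\|\lesssim\Theta_1+\Theta_2 .
\]
Put $\Gamma(t)=1+\big(\int_0^t\kappa(\Theta_1+\Theta_2)^2\big)^{1/2}$. Lemmas \ref{lem:mr} and \ref{lem:norms}(d) yield
\[
\Theta_1\lesssim\Gamma,\qquad\Theta_2\lesssim\Gamma+\Theta_1+(\Theta_1\Theta_2)^{1/2}.
\]
Hence $\Theta_1+\Theta_2\lesssim\Gamma$. Gronwall's inequality and $\int_0^T\kappa\lesssim1$ complete the proof.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm1}}

The assertions on \eqref{full} are contained in Proposition \ref{prop:bounds} and \eqref{landau}.

For \eqref{red}, fix $\sigma$ and the diffusivities. Take the second choice in \eqref{relax}, with a parameter $\eps'\to0$ in place of $\eps$. By \eqref{bounds}, the solutions are bounded in $\DD$ and equicontinuous on compact subsets of $(0,T]$. The substrates and the total enzymes are also uniformly Lipschitz on $[0,T]$, since their equations do not contain $\eps'$. By the Arzel\`a--Ascoli theorem a subsequence converges, locally uniformly for $t>0$, to some $(u,Z)$. The substrates and the totals converge uniformly up to $t=0$.

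Multiply the enzyme equation by $\eps'$ and pass to the limit in distributions. This gives $Z=\pi^\sigma[u]\,\one\cdot Z$ on each block. So $u$ and the totals $v=\one\cdot Z$ form a strong solution of \eqref{red} on $[0,T]$. By weak-$*$ lower semicontinuity,
\begin{equation}\label{redbounds}
(u,Z)\text{ satisfies all the bounds of Proposition \ref{prop:bounds}.}
\end{equation}
In particular, the equations show that $u$ and $v$ are continuously differentiable from $(0,T]$ to $L^\infty(\Omega)$.

Let $(u',v')$ be another strong solution, and let $\Theta(t)=\|(u-u',v-v')\|_{\alpha,t}$. This is finite, as both solutions are Lipschitz in time. By \eqref{veq}, $v-v'$ solves \eqref{L2} with
\[
a=a^\sigma[u],\qquad r=(a^\sigma[u]-a^\sigma[u'])v',\qquad b=\gamma-\gamma'.
\]
The differences of the reaction terms are bounded by $C\Theta(t)$. Lemmas \ref{lem:mr}, \ref{lem:mu} and \ref{lem:norms}(d) give
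\[
\|u-u'\|_{\alpha,t}\le C\Big(\int_0^t\kappa\Theta^2\Big)^{1/2},\qquad
\|v-v'\|_{\alpha,t}\le C\|u-u'\|_{\alpha,t}+C\Big(\int_0^t\kappa\Theta^2\Big)^{1/2},
\]
with constants that may depend on the two solutions. Hence $\Theta=0$. Since $T$ is arbitrary, the solution is global and unique. \qed

\subsection{Proof of Theorem \ref{thm2}}

Estimate \eqref{redbounds} bounds time derivatives only by a multiple of the diffusivities. We first show that their time integrals are bounded uniformly.

\begin{lemma}\label{lem:bv}
For every $\sigma\ge0$, the solution of \eqref{red} satisfies
\[
\|\pa_tu/\kappa\|_\alpha+\tn{\pa_tu}+(1+d_S)\tn{\Delta u}\lesssim1 .
\]
On each block, in the notation of \eqref{veq}, it satisfies $\tn{d\Delta p}+\tn{\pa_tv}\lesssim1$.
\end{lemma}

\begin{proof}
Write $\Delta u_i=e^{td_i\Delta}\Delta u_{0,i}+\rho_i$. Then $\pa_t\rho_i=d_i\Delta\rho_i+\Delta f_i$ and $\rho_i(0)=0$. We can apply Lemma \ref{lem:mr} with $b=\Delta f_i$, or with $r=f_i/d_i$ if $d_i>0$. Hence $\|\rho_i\|_\alpha\lesssim(1+d_i)^{-1}$. Since $\Delta u_{0,i}$ has mean zero, \eqref{decay}, \eqref{analytic} and Lemma \ref{lem:norms}(c) show that $(1+d_it)^2e^{td_i\Delta}\Delta u_{0,i}$ is bounded in $\|\cdot\|_\alpha$. Thus
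\[
\Delta u_i=\frac{\chi_i}{(1+d_it)^2}+\frac{\chi_i'}{1+d_i},\qquad\|\chi_i\|_\alpha+\|\chi_i'\|_\alpha\lesssim1 .
\]
By Lemma \ref{lem:norms}(c), $\tn{(1+d_it)^{-2}}\lesssim(1+d_i)^{-1}$, and the functions $1/\kappa$ and $d_i(1+d_it)^{-2}/\kappa$ are bounded in $\|\cdot\|_\alpha$. The claims on $u$ now follow from $\pa_tu_i=d_i\Delta u_i+f_i$.

Fix a block with $d>0$, the case $d=0$ being trivial, and put $\xi=d\Delta p$. By \eqref{redbounds}, $\|\xi\|_\alpha\lesssim d$. By \eqref{veq} and Lemma \ref{lem:mu},
\[
\pa_tp=a\xi+r_0,\qquad r_0:=a\gamma+v\,\pa_ta,\qquad\|r_0/\kappa\|_\alpha\lesssim1 .
\]
Let $W\in C^1([0,T])$ with $W(0)=0$. Since $W\xi=d\Delta\big(W(p-\bar p)\big)$, the function $W\xi$ solves \eqref{L2} with zero initial value, $b=0$ and $r=Wr_0+W'(p-\bar p)$. Hence
\begin{equation}\label{weighted}
\|W\xi\|_\alpha\lesssim\|W\kappa\|_\alpha+\|W'(p-\bar p)\|_\alpha .
\end{equation}

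First take $W=t$. This gives $\|t\xi\|_\alpha\lesssim1$, and then \eqref{poinc} gives $\|(1+d\,t)(p-\bar p)\|_\alpha\lesssim1$. Next take
\[
W=\frac1\varpi,\qquad\varpi(t)=\kappa(t)+\frac1{t(1+d\,t)} .
\]
We have $t|\varpi'|+t^2|\varpi''|\lesssim\varpi$. By Lemma \ref{lem:norms}(c), the functions
\[
W\kappa\qquad\text{and}\qquad\frac{W'}{1+d\,t}=-\frac{t\varpi'}\varpi\cdot\frac W{t(1+d\,t)}
\]
are bounded in $\|\cdot\|_\alpha$. So \eqref{weighted} gives $\|\xi(t)\|\lesssim\varpi(t)$. Combined with $\|\xi\|\lesssim d$, this yields
\[
\|\xi(t)\|\lesssim\kappa(t)+\min\Big\{d,\frac1{d\,t^2}\Big\}.
\]
The integral of the last term over $(0,\infty)$ equals $2$. Therefore $\tn{\xi}\lesssim1$, and $\pa_tv=\xi+\gamma$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\sigma\in\{0,\eps\}$. Put $\eta_\sigma=\eta$ if $\sigma=0$, and $\eta_\sigma=\eps$ if $\sigma=\eps$. In this proof $K=K(u)$ is evaluated at the reduced solution, and $A=D\Delta+\eps^{-1}K$.

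\medskip
\emph{Step 1: the screened profile.} On each block let $\mu=\mu^\sigma[u]$ and $\wt\mu=\mu^\eps[u]$, and set
\[
\wt Z=\pi^\eps[u]\,v,\qquad\widehat Z=\hD^{-1}\wt\mu\,p .
\]
We claim that
\begin{equation}\label{model}
\tn{\wt Z-Z}+\tn{\widehat Z-Z}\lesssim\eta_\sigma .
\end{equation}
For $\sigma=\eps$, or for $d=0$, the three functions coincide. Otherwise let $\ell=\eps d$ and $Q=K\hD^{-1}$, and let $\cS$ invert $\ell\Delta+Q$. Since $Q\mu=0$, and since $\wt\mu-\mu$ and $\mu-\bar\mu$ are balanced,
\[
\wt\mu-\mu=-\ell\,\cS\Delta\mu=-(\mu-\bar\mu)+\cS Q(\mu-\bar\mu).
\]
Use the first expression if $\ell\le1$. Use the second, together with \eqref{poinc}, if $\ell>1$. This gives $\tn{\wt\mu-\mu}\lesssim\min\{1,\ell\}\tn{\Delta\mu}$. Here $\mu$ is a smooth function of $u$, so by Lemma \ref{lem:bv}
\[
\tn{\Delta\mu}\lesssim\tn{\Delta u}+\|\na u\|_\alpha\tn{\na u}\lesssim\frac1{1+d_S}.
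\]
Now \eqref{model} follows from \eqref{pimu} and Lemma \ref{lem:norms}(a),(b).

\medskip
\emph{Step 2: the residual.} The equation for $\wt\mu$ cancels the singular part of $A\widehat Z$:
\[
A\widehat Z=d\Delta(\wt\mu p)+\eps^{-1}p\,K\hD^{-1}\wt\mu=\wt\mu\,d\Delta p+2d\,\na\wt\mu\cdot\na p .
\]
The components of the right-hand side add up to $d\Delta p$, and $\one\cdot\wt Z=v$. By \eqref{veq}, the residual
\[
\mathcal R=\pa_t\wt Z-A\widehat Z-g(u,Z)
\]
is therefore balanced. Lemmas \ref{lem:mu} and \ref{lem:bv}, with \eqref{poinc}, give $\|\na\wt\mu\|_\alpha\lesssim1$, $\tn{d\na p}\lesssim1$ and
\begin{equation}\label{resid}
\tn{\pa_t\wt Z}+\tn{\mathcal R}\lesssim1 .
\end{equation}

Put $e=u^\eps-u$ and $\zeta=z^\eps-\wt Z$. On each block $\zeta(0)$ is bounded and balanced, and
\begin{equation}\label{erreq}
\pa_t\zeta=D\Delta(\zeta+r)+\eps^{-1}(K\zeta+h_0+h_1)+b,
\end{equation}
where
\[
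r=\wt Z-\widehat Z,\quad h_0=Kr-\eps\mathcal R,\quad h_1=\big(K(u^\eps)-K(u)\big)z^\eps,\quad b=g(u^\eps,z^\eps)-g(u,Z).
\]
Both $h_0$ and $h_1$ are balanced. By \eqref{model}, \eqref{resid} and \eqref{bounds},
\begin{equation}\label{sources}
\tn{r}+\tn{h_0}\lesssim\eta_\sigma,\qquad\|h_1\|_{\alpha,t}\lesssim\|e\|_{\alpha,t}.
\end{equation}

\emph{Step 3: stability.} Because of the initial layer, $\zeta$ itself is not small. We estimate instead
\[
Y=I\zeta,\qquad X=t\zeta-Y,\qquad\Theta(t)=\|e\|_{\alpha,t}+\|Y\|_{\alpha,t}+\|X\|_{\alpha,t}.
\]
The function $\Theta$ is finite and non-decreasing. Let $\Gamma(t)=\eta_\sigma+\big(\int_0^t\kappa\Theta^2\big)^{1/2}$.

We begin with $b$. For $s\le t$ we have $\|\zeta(s)\|\lesssim\min\{1,\Theta(t)/s\}$, so $\int_0^t\|\zeta\|^2\lesssim\Theta(t)$. Taylor's formula gives
\[
b=G\zeta+O\big(|\zeta|^2+|e|+|\wt Z-Z|\big),\qquad G=\pa_zg(u,\wt Z).
\]
Here $I(G\zeta)=GY-I\big((\pa_tG)Y\big)$, and $\int_0^T\|\pa_tG\|\lesssim1$ by \eqref{resid} and Lemma \ref{lem:bv}. Also $|b|\lesssim|e|+|\zeta|+|\wt Z-Z|$. Therefore
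\begin{equation}\label{best}
\|Ib(t)\|+t\|b(t)\|\lesssim\eta_\sigma+\Theta(t).
\end{equation}

Integrate \eqref{erreq} in time, and use $I(K\zeta)=KY-I\big((\pa_tK)Y\big)$. We obtain $Y(0)=0$ and
\[
\pa_tY=D\Delta(Y+Ir)+\eps^{-1}\Big(KY+\big[\eps\zeta(0)+Ih_0+Ih_1-I\big((\pa_tK)Y\big)\big]\Big)+Ib .
\]
The square bracket is balanced, and $\|\pa_tK\|\lesssim\kappa$. Lemma \ref{lem:mr}, together with Lemma \ref{lem:norms}(c),(d), \eqref{sources} and \eqref{best}, gives
\[
\|Y\|_{\alpha,t}\lesssim\Gamma(t).
\]

The function $e$ solves heat equations with zero initial data. The primitive of their source is
\[
B(u)Y-I\big((\pa_tB(u))Y\big)+I\big(B(u)(\wt Z-Z)\big)+I\big(f(u^\eps,z^\eps)-f(u,z^\eps)\big).
\]
The same lemmas and \eqref{model} give
\[
\|e\|_{\alpha,t}\lesssim\|Y\|_{\alpha,t}+\Gamma(t)\lesssim\Gamma(t).
\]

Finally $X(0)=0$ and $\pa_tX=t\,\pa_t\zeta$, that is,
\[
\pa_tX=D\Delta(X+Y+tr)+\eps^{-1}\big(KX+[KY+th_0+th_1]\big)+tb .
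\]
The square bracket is again balanced, so
\[
\|X\|_{\alpha,t}\lesssim\|Y\|_{\alpha,t}+\|e\|_{\alpha,t}+\Gamma(t)\lesssim\Gamma(t).
\]

We have shown that $\Theta(t)^2\lesssim\eta_\sigma^2+\int_0^t\kappa\Theta^2$. Gronwall's inequality gives $\Theta(T)\lesssim\eta_\sigma$. By \eqref{model} we may replace $\wt Z$ by $Z$ in the bounds for $t\zeta$ and $I\zeta$, which proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

The upper bound is part of Theorem \ref{thm2}. For the lower bound put $\mathcal E=\sup_{[0,T]}\|s^\eps-s\|$, and write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega)$. In both systems the total enzyme is identically $1$. Let $y^\eps\in[0,1]$ be the rescaled concentration of the complex, and let $y=k_1s/(k_1s+l_1+k_2)$. The equations give
\begin{align}
(\pa_t-d_S\Delta)(s^\eps-s)&=-k_1(1-y^\eps)(s^\eps-s)+(k_1s+l_1)(y^\eps-y),\label{low1}\\
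\pa_t(s^\eps-s+\eps y^\eps)&=d_S\Delta(s^\eps-s)+\eps d_E\Delta y^\eps-k_2(y^\eps-y).\label{low2}
\end{align}

Let $\phi$ be a fixed Neumann eigenfunction, $-\Delta\phi=\lambda\phi$, and let $\tau\le T$. Put $\psi=\phi/(k_1s+l_1)$. By Theorem \ref{thm1}, Lemma \ref{lem:bv} and \eqref{poinc},
\[
\int_0^\tau\big(\|\pa_t\psi\|+d_S\|\Delta\psi\|\big)\lesssim1+\lambda d_S\tau .
\]
Testing \eqref{low1} with $\psi$ therefore gives
\begin{equation}\label{low3}
\Big|\int_0^\tau\langle y^\eps-y,\phi\rangle\Big|\lesssim(1+\lambda d_S\tau)\,\mathcal E .
\end{equation}
Now test \eqref{low2} with $\phi$. Using \eqref{low3} and $y^\eps(0)=0$, we get
\begin{equation}\label{low4}
\eps\,\Big|\langle y^\eps(\tau),\phi\rangle+\lambda d_E\int_0^\tau\langle y^\eps,\phi\rangle\Big|\lesssim(1+\lambda d_S\tau)\,\mathcal E .
\end{equation}

First take $\phi=1$ and $\lambda=0$. Integrating \eqref{low4} over $\tau\in(0,T)$ and using \eqref{low3} gives $\eps\int_0^T\langle y,1\rangle\lesssim\mathcal E$. We have $\frac{d}{dt}\langle s,1\rangle=-k_2\langle y,1\rangle\ge-k_1\langle s,1\rangle$, and $\langle s(0),1\rangle>0$. Also $y\gtrsim s$, since $s$ is bounded. Hence $\int_0^T\langle y,1\rangle\gtrsim1$, and
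\begin{equation}\label{low5}
\eps\lesssim\mathcal E .
\end{equation}

Next, $y(0)$ is not constant. So there is an eigenfunction with $\lambda>0$ and $\langle y(0),\phi\rangle=2c_0>0$. Since $\|\pa_ty\|\lesssim\kappa\lesssim1+d_S$, there is a constant $\tau_0\in(0,T]$ such that
\[
\langle y(t),\phi\rangle\ge c_0\qquad\text{for }t\le\tau:=\frac{\tau_0}{1+d_S}.
\]
For this $\tau$, \eqref{low3} gives $\int_0^\tau\langle y^\eps,\phi\rangle\ge c_0\tau-C\mathcal E$. By \eqref{low4} and \eqref{low5}, $\eps d_E\int_0^\tau\langle y^\eps,\phi\rangle\lesssim\mathcal E$. Thus $\eps d_E\,\tau\lesssim(1+\eps d_E)\,\mathcal E$, which means that
\[
\frac{\min\{1,\eps d_E\}}{1+d_S}\lesssim\mathcal E .
\]
Together with \eqref{low5}, this is the required lower bound. \qed

\begin{remark}
The proof of \eqref{low5} also applies when the initial data are constant and $s(0)>0$. The two rate laws then coincide. So the order $\eps$ for the screened law in Theorem \ref{thm2} cannot be improved either.
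\end{remark}

\begin{thebibliography}{KKKPZ07}

\bibitem[BDD25]{BDD}
H.~Bouton, L.~Desvillettes, and H.~Dietert.
Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions.
arXiv:2503.08186, 2025.

\bibitem[Bou26]{Bou}
H.~Bouton.
Improved convergence rates in the fast-reaction approximation of the triangular Shigesada--Kawasaki--Teramoto system.
arXiv:2601.04894, 2026.

\bibitem[BPR12]{BPR}
D.~Bothe, M.~Pierre, and G.~Rolland.
Cross-diffusion limit for a reaction-diffusion system with fast reversible reaction.
{\em Comm. Partial Differential Equations}, 37:1940--1966, 2012.

\bibitem[DO99]{DO}
X.~T. Duong and E.~M. Ouhabaz.
Complex multiplicative perturbations of elliptic operators: heat kernel bounds and holomorphic functional calculus.
{\em Differential Integral Equations}, 12:395--418, 1999.

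\bibitem[DT15]{DT}
L.~Desvillettes and A.~Trescases.
New results for triangular reaction cross diffusion system.
{\em J. Math. Anal. Appl.}, 430:32--59, 2015.

\bibitem[ESW23]{ESW}
J.~Eilertsen, S.~Schnell, and S.~Walcher.
Rigorous estimates for the quasi-steady state approximation of the Michaelis--Menten reaction mechanism at low enzyme concentrations.
arXiv:2305.12602, 2023.

\bibitem[FeLWW19]{FeLWW}
E.~Feliu, C.~Lax, S.~Walcher, and C.~Wiuf.
Quasi-steady state and singular perturbation reduction for reaction networks with non-interacting species.
arXiv:1908.11270, 2019.

\bibitem[FLWW18]{FLWW}
M.~Frank, C.~Lax, S.~Walcher, and O.~Wittich.
Quasi-steady state reduction for the Michaelis--Menten reaction--diffusion system.
{\em J. Math. Chem.}, 56:1759--1781, 2018.

\bibitem[FMT20]{FMT}
K.~Fellner, J.~Morgan, and B.~Q. Tang.
Global classical solutions to quadratic systems with mass control in arbitrary dimensions.
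{\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 37:281--307, 2020.

\bibitem[GS11]{GS}
P.~Gyrya and L.~Saloff-Coste.
{\em Neumann and Dirichlet heat kernels in inner uniform domains}.
Ast\'erisque 336, 2011.

\bibitem[IMN06]{IMN}
M.~Iida, M.~Mimura, and H.~Ninomiya.
Diffusion, cross-diffusion and competitive interaction.
{\em J. Math. Biol.}, 53:617--641, 2006.

\bibitem[KA56]{KA}
E.~L. King and C.~Altman.
A schematic method of deriving the rate laws for enzyme-catalyzed reactions.
{\em J. Phys. Chem.}, 60:1375--1378, 1956.

\bibitem[KKKPZ07]{KKKPZ}
L.~V. Kalachev, H.~G. Kaper, T.~J. Kaper, N.~Popovi\'c, and A.~Zagaris.
Reduction for Michaelis--Menten--Henri kinetics in the presence of diffusion.
{\em Electron. J. Differ. Equ. Conf.}, 16:155--184, 2007.

\bibitem[Lun95]{Lun}
A.~Lunardi.
{\em Analytic Semigroups and Optimal Regularity in Parabolic Problems}.
Birkh\"auser, 1995.

\bibitem[SS89]{SS}
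L.~A. Segel and M.~Slemrod.
The quasi-steady-state assumption: a case study in perturbation.
{\em SIAM Rev.}, 31:446--477, 1989.

\bibitem[TT23]{TT}
B.~Q. Tang and B.-N. Tran.
Rigorous derivation of Michaelis--Menten kinetics in the presence of diffusion.
arXiv:2303.07913, 2023.

\bibitem[Win10]{Win}
M.~Winkler.
Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model.
{\em J. Differential Equations}, 248:2889--2905, 2010.

\end{thebibliography}

\end{document}
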